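\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fii}{\mathfrak i}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{The structure of quasireductive Lie superalgebras without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B05, Secondary 17B20}


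\begin{abstract}
We give a short proof of Serganova's structure theorem for quasireductive
Lie superalgebras. It uses only complete reducibility and the Jacobi
identity, and is valid over every field of characteristic other than $2$.
\end{abstract}

\maketitle

\section{Introduction}

A reductive Lie algebra is the direct sum of its center and of simple
ideals, and one does not need to know the simple Lie algebras to prove this.
The analogous statement for quasireductive Lie superalgebras is due to
Serganova \cite[Theorem 6.9]{S}. Modulo the center, such a superalgebra
splits over the sum of its minimal ideals. These ideals are of three kinds,
and the complementary subalgebra has an abelian odd part, centralized by the
derived algebra of its even part.

The proof in \cite{S} starts from Kac's classification \cite{K}, computes
the derivations of each possible minimal ideal, and reads off the properties
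of the complement from the resulting list. In this note we prove the whole
theorem (Theorem \ref{main} below) with no classification and no computation
of derivation algebras. No outside result on Lie superalgebras is used. The
list is replaced by two observations. First, the odd elements of the
complement kill the even part of each minimal ideal, so the product of any
two of them acts by zero on that ideal. Second, each of them defines a
skew-symmetric multiplication on the odd part of the ideal, and the even
part of the complement lies in the centroid of this multiplication.

The same class of superalgebras was described earlier by Elduque \cite{E}.
The account in \cite[Section 2]{CCC} relies on the description of semisimple
Lie superalgebras and on Kac's list of derivations. Azam and Neeb
\cite[Section 4]{AN} obtain by elementary means a related decomposition into
ideals, in characteristic zero and assuming $\fg_0=[\fg_1,\fg_1]$, through an
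analysis of brackets between the simple summands of $\fg_1$.

Several ingredients below are borrowed. Lemmas \ref{center} and \ref{three}
are Lemmas 5.5 and 5.6 of \cite{S}, which we reprove. The ideal used in Lemma
\ref{generate} and the idea of studying the centralizer of the minimal ideals
together with a $\fg_0$-invariant complement also come from \cite{S}. The
link between the first observation above and the commutativity of the odd
part is pointed out in the summary of the theorem in
\cite[Section 2.5]{ES}. The computation (\ref{commute}) is the classical
proof that the centroid of a perfect algebra is commutative
\cite[Chapter X]{J}.

\section{Preliminaries}

The ground field $\F$ is any field of characteristic different from $2$. Lie
superalgebras are finite-dimensional, and all ideals and submodules are
$\mathbb Z_2$-graded. A simple Lie superalgebra is non-abelian, and its odd
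part may be zero. Minimal ideals are non-zero. We write $Z(\fg)$ for the
center of $\fg$.

A Lie algebra is {\it reductive} if its adjoint module is semisimple. A Lie
superalgebra $\fg$ is {\it quasireductive} if it is a semisimple
$\fg_0$-module; in particular, $\fg_0$ is then reductive. For $\F$
algebraically closed of characteristic zero this is the setting of \cite{S}.

For a Lie algebra $\fk$ we put $\fk^d=\fk\otimes\F(\theta)$, where
$\F(\theta)$ is the Grassmann algebra on one odd generator. Its even part is
$\fk$, and its odd part is an abelian ideal carrying the adjoint
representation of $\fk$.

Let $\fii$ be an ideal of a quasireductive $\fg$. We can write
$\fg=\fii\oplus\fp$ for some $\fg_0$-submodule $\fp$, which we call a
{\it complement} to $\fii$. Since $[\fii_0,\fp]\subset\fii\cap\fp$, we have
\begin{equation}\label{kill}
[\fii_0,\fp]=0.
\end{equation}
If $d\in\fp_1$ and $x,y\in\fii_1$, then $[d,[x,y]]=0$ by (\ref{kill}).
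Expanding by the Jacobi identity, we get
\begin{equation}\label{skew}
[[d,x],y]=-[[d,y],x].
\end{equation}

\section{Minimal ideals}

From now on $\fg$ is quasireductive.

\begin{lemma}\label{center}
The quotient $\fg/Z(\fg)$ is quasireductive, and its center has zero even
part.
\end{lemma}
\begin{proof}
A quotient of a semisimple module is semisimple. Let $\fp$ be a complement
to $Z(\fg)$. If $x\in\fg_0$ and $[x,\fg]\subset Z(\fg)$, then
$[x,\fg]=[x,\fp]\subset Z(\fg)\cap\fp=0$, so $x\in Z(\fg)$.
\end{proof}

\begin{lemma}\label{generate}
Let $\fl$ be a minimal ideal of $\fg$, and let $\fa$ be a non-zero ideal of
$\fl_0$ with $[[\fa,\fl_1],\fl_1]\subset\fa$. Then $\fa=\fl_0$ and
$[\fa,\fl_1]=\fl_1$.
\end{lemma}
\begin{proof}
The hypotheses show that $\fj=\fa\oplus[\fa,\fl_1]$ is an ideal of $\fl$. Let
$\fp$ be a complement to $\fl$. By (\ref{kill}), $[\fp,\fa]=0$, and therefore
$$[\fp,[\fa,\fl_1]]=[\fa,[\fp,\fl_1]]\subset[\fa,\fl]\subset\fj.$$
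So $\fj$ is an ideal of $\fg$, and $\fj=\fl$.
\end{proof}

\begin{lemma}\label{three}
Assume $Z(\fg)_0=0$. Every minimal ideal $\fl$ of $\fg$ is of one of the
following kinds:

(1) $\fl$ is simple;

(2) $\fl$ is purely odd and abelian;

(3) $\fl\simeq\fk^d$, where $\fk$ is a simple Lie algebra.
\end{lemma}
\begin{proof}
If $\fl_0=0$, then (2) holds. Let $\fl_0\neq0$. Lemma \ref{generate} with
$\fa=\fl_0$ gives $[\fl_0,\fl_1]=\fl_1$. The $\fl_0$-invariants in $\fl_1$
form a $\fg_0$-submodule, and a complementary submodule in $\fl_1$ contains
$[\fl_0,\fl_1]=\fl_1$. Hence
\begin{equation}\label{noinv}
y\in\fl_1,\quad [\fl_0,y]=0\quad\Longrightarrow\quad y=0.
\end{equation}

Suppose $[\fl_1,\fl_1]\neq0$. Lemma \ref{generate} with $\fa=[\fl_1,\fl_1]$
gives $\fl_0=[\fl_1,\fl_1]$. Let $\fii$ be a proper ideal of $\fl$. Then
$\fii_0=0$, for otherwise the same lemma with $\fa=\fii_0$ would give
$\fl=\fii_0\oplus[\fii_0,\fl_1]\subset\fii$. Thus $\fii\subset\fl_1$ and
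$[\fii,\fl_1]\subset\fii_0=0$. It follows that $\fii$ commutes with
$[\fl_1,\fl_1]=\fl_0$, and $\fii=0$ by (\ref{noinv}). So (1) holds.

Suppose $[\fl_1,\fl_1]=0$. Now Lemma \ref{generate} applies to every non-zero
ideal of $\fl_0$, so $\fl_0$ has no non-zero proper ideals. If $\fl_1=0$,
then (1) holds, because an abelian $\fl$ would lie in $Z(\fg)_0$ by
(\ref{kill}). If $\fl_1\neq0$, then by minimality $\fl_1$ is not an ideal of
$\fg$. Hence a complement to $\fl$ contains an odd element $d$ with
$[d,\fl_1]\neq0$. By (\ref{kill}), the map
$$\delta:\fl_1\to\fl_0,\qquad \delta x=[d,x],$$
is a homomorphism of $\fl_0$-modules. Its image is a non-zero ideal of
$\fl_0$, so it is surjective. If $\delta y=0$, then (\ref{skew}) gives
$[\fl_0,y]=[\delta\fl_1,y]=0$, and $y=0$ by (\ref{noinv}). So $\delta$ is
bijective. Since $[\fl_0,\fl_0]=\delta[\fl_0,\fl_1]=\fl_0$, the Lie algebra
$\fk=\fl_0$ is simple, and $a+x\mapsto a\otimes1+\delta x\otimes\theta$,
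where $a\in\fl_0$ and $x\in\fl_1$, is an isomorphism $\fl\to\fk^d$.
\end{proof}

\section{The complement and the structure theorem}

In the next two lemmas we assume $Z(\fg)_0=0$. We denote by $\fc$ the sum of
all minimal ideals of $\fg$ and by $\fr$ any complement to $\fc$. Note that
$\fr_0$ is an ideal of $\fg_0$, and that $[\fc_0,\fr]=0$ by (\ref{kill}).

\begin{lemma}\label{faithful}
An element of $\fg_0$ or of $\fr_1$ which commutes with $\fc$ is zero.
\end{lemma}
\begin{proof}
The centralizer $\fz$ of $\fc$ is an ideal of $\fg$. The $\fg_0$-submodule
$\fn=\fz_0\oplus(\fz\cap\fr_1)$ is an ideal as well, since
$$[\fg_1,\fn_1]\subset\fz_0,\qquad
[\fg_1,\fz_0]=[\fr_1,\fz_0]\subset\fz\cap\fr_1.$$
The intersection $\fn\cap\fc=\fz_0\cap\fc_0$ commutes with both $\fc$ and
$\fr$, so it lies in $Z(\fg)_0=0$. Thus $\fn$ contains no minimal ideal, and
$\fn=0$.
\end{proof}

\begin{lemma}\label{complement}
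We have $[\fr_1,\fr_1]=0$ and $[[\fr_0,\fr_0],\fr_1]=0$.
\end{lemma}
\begin{proof}
Every element of $\fr_1$ maps $\fc$ into $\fc_0$ and kills $\fc_0$. Hence
for $d,d'\in\fr_1$ the operator $\ad_{[d,d']}=\ad_d\ad_{d'}+\ad_{d'}\ad_d$
vanishes on $\fc$. By Lemma \ref{faithful}, $[d,d']=0$.

For the second equality take $s\in[\fr_0,\fr_0]$ and $d\in\fr_1$, and put
$e=[s,d]\in\fr_1$. By Lemma \ref{faithful} it is enough to show that
$[e,\fl_1]=0$ for every minimal ideal $\fl$. Define
$$\beta:\fl_1\times\fl_1\to\fl_1,\qquad\beta(x,y)=[[d,x],y],$$
and write $tx=[t,x]$ for $t\in\fr_0$, $x\in\fl_1$. Since $t$ commutes with
$[d,x]\in\fc_0$, we have $t\beta(x,y)=\beta(x,ty)$. By (\ref{skew}), applied
to $\fg=\fc\oplus\fr$, the map $\beta$ is skew-symmetric, so also
$t\beta(x,y)=\beta(tx,y)$. Therefore, for $t,u\in\fr_0$,
\begin{equation}\label{commute}
tu\beta(x,y)=t\beta(x,uy)=\beta(tx,uy)=u\beta(tx,y)=ut\beta(x,y).
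\end{equation}
It follows that $\beta(sx,y)=s\beta(x,y)=0$. On the other hand,
$$[e,x]=[s,[d,x]]-[d,sx]=-[d,sx],$$
so $[[e,x],y]=-\beta(sx,y)=0$ for all $x,y\in\fl_1$. In other words,
$\fa=[e,\fl_1]$ satisfies $[\fa,\fl_1]=0$. Moreover, $\fa$ is an ideal of
$\fl_0$, because $e$ commutes with $\fl_0$. If $\fa$ were non-zero, Lemma
\ref{generate} would give $\fl_1=[\fa,\fl_1]=0$, and then
$\fa=[e,\fl_1]=0$. Hence $\fa=0$.
\end{proof}

\begin{theorem}[Serganova]\label{main}
Let $\fg$ be any quasireductive Lie superalgebra. Put $\fg'=\fg/Z(\fg)$,
denote by $C(\fg)$ the sum of the minimal ideals of $\fg'$, and put
$R(\fg)=\fg'/C(\fg)$. Then the following hold.

(a) $C(\fg)$ is a direct sum of ideals of $\fg'$, each of which is simple, or
purely odd and abelian, or isomorphic to $\fk^d$ for a simple Lie algebra
$\fk$.

(b) $R(\fg)$ is the semidirect product of the reductive Lie algebra
$R(\fg)_0$ and the abelian ideal $R(\fg)_1$, and $[R(\fg)_0,R(\fg)_0]$ acts
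trivially on $R(\fg)_1$.

(c) $\fg'\simeq R(\fg)\ltimes C(\fg)$. In fact, every $\fg'_0$-submodule of
$\fg'$ complementary to $C(\fg)$ is a subalgebra.
\end{theorem}
\begin{proof}
By Lemma \ref{center}, the preceding lemmas apply to $\fg'$. Being a sum of
simple submodules of the adjoint module, $C(\fg)$ is a direct sum of some of
them. So (a) follows from Lemma \ref{three}.

Let $\fr$ be a complement to $C(\fg)$. We have $[\fr_0,\fr]\subset\fr$ by
definition and $[\fr_1,\fr_1]=0$ by Lemma \ref{complement}. Hence $\fr$ is a
subalgebra, and it projects isomorphically onto $R(\fg)$. This proves (c).
Finally, $R(\fg)_0$ is reductive as a quotient of $\fg'_0$, and the rest of
(b) is Lemma \ref{complement}.
\end{proof}

\begin{example}
In (b) one cannot replace $[R(\fg)_0,R(\fg)_0]$ by $R(\fg)_0$. Following
\cite[Example 5.1]{S}, take a simple Lie algebra $\fk$ and let $\fg$ be the
semidirect product of $\fk^d$ with the span of $d=\partial/\partial\theta$
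and $t=\theta\,\partial/\partial\theta$. Then $Z(\fg)=0$, $C(\fg)=\fk^d$ and
$[t,d]=-d$. The multiplication in the proof of Lemma \ref{complement} is here
$\beta(x\otimes\theta,y\otimes\theta)=[x,y]\otimes\theta$, and $t$ acts on
$\fk\otimes\theta$ as the identity.
\end{example}

\end{document}
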